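# Local maps on nilpotent Lie and Leibniz algebras: a proof by one extremal derivation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atajonov, Khudoyberdiyev and Yusupov proved that every finite-dimensional non-abelian nilpotent complex Lie algebra has a proper local derivation and a proper local automorphism. We obtain both statements from a single choice: among the derivations that are nonzero on the derived algebra, take one whose image lies deepest in the lower central series. The same argument covers Leibniz algebras of class at most four. We also give short proofs of their results on Leibniz algebras of dimensions at most seven and eight.

## 1. Introduction

Algebras are finite-dimensional over $\mathbb C$. We write products, including Lie brackets, by juxtaposition, with $abc=(ab)c$. A *right Leibniz algebra* is an algebra $A$ in which every right multiplication $R_b\colon a\mapsto ab$ is a derivation. Equivalently,
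$$a(be)=abe-aeb. \tag{1}$$
In particular $a(bb)=0$. Lie algebras are examples.

Put $A^1=A$ and $A^{i+1}=A^iA$. Induction on $j$ using (1) gives $A^iA^j\subseteq A^{i+j}$. The algebra is nilpotent of *class* $c$ if $A^c\ne0=A^{c+1}$. Its centre is $Z=\{a: aA=Aa=0\}$.

A linear map $A\to A$ is a *local derivation* if at each point it agrees with some derivation. It is *proper* if it is not itself a derivation. Local automorphisms and proper local automorphisms are defined in the same way.

**Theorem** (Atajonov–Khudoyberdiyev–Yusupov [1]).

1. *Let $A$ be a nilpotent Lie algebra of class $c\ge2$. There is a linear map $\Delta\colon A\to Z$ with $\Delta(A^2)\neq0$ such that $\Delta$ is a proper local derivation and $1+\Delta$ is a proper local automorphism. If $c\ge3$, one can also arrange $\Delta^2=0$.*
2. *The same holds for a nilpotent right Leibniz algebra of class $c\ge2$, provided $c\le4$ or $\dim A\le7$.*
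3. *There is an eight-dimensional non-Lie right Leibniz algebra of class five with no proper local derivation and no proper local automorphism.*

Abelian algebras have no proper local maps of either kind. So either rigidity property characterises the abelian algebras among nilpotent Lie algebras. Among non-abelian nilpotent Leibniz algebras, eight and five are the least dimension and the least class in which either property occurs.

### Previous work

Ayupov and Kudaybergenov [2, 3] found proper local maps on filiform Lie algebras. Khudoyberdiyev and Jumaniyozov [5] treated Lie algebras of classes two and three and two-generated nilpotent Lie algebras. They also introduced the reduction to finding a derivation $D$ with $0\ne D(A^2)\subseteq Z$.

The only proof of the full theorem that I know is in [1]. For Lie algebras it builds $D$ in stages. It shows that the centraliser of $A^2$ is an ideal, and takes the last term of the lower central series not contained in that ideal. It then proves inductively that certain words in inner derivations are derivations, and takes a longest such word that is nonzero on $A^2$. Local automorphisms, and Leibniz algebras of small class, are treated by further arguments.

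### What is new

The contribution is the proof.

* **Lie algebras and class at most four (§2).** One extremal choice replaces the construction of $D$. No centraliser, words or induction are needed. The same lemma supplies the automorphism and covers Leibniz algebras of class at most four. The product rule for a composite of two derivations is used as in [1]. Lemma 2 and the class-two case come from [5] and are reproved here.
* **Dimension at most seven (§3).** We keep the outline of the case division in [1], but work in the associated graded algebra. This removes all error terms and leaves three short calculations.
* **Dimension eight (§4).** We use the algebra of [1] in a bigraded basis. Its automorphisms are described by generators instead of a seven-parameter matrix, and degree comparisons replace the evaluations at test vectors. Its derivations are never computed: a general lemma deduces rigidity of local derivations from rigidity of local automorphisms.

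No result of [1] or [5] is assumed. The only outside input is textbook material on Lie group orbits, used in Lemma 5 for part 3.

## 2. Lie algebras, and Leibniz algebras of class at most four

Let $A$ be a nilpotent right Leibniz algebra of class $c\ge3$. **Choose a derivation $D$ and an integer $k$ with**
$$D(A^2)\ne0,\qquad D(A)\subseteq A^k,\qquad k\text{ as large as possible.}$$
Since $A^3\neq0$, some $R_b$ satisfies the first two conditions with $k=2$. These conditions imply $0\ne D(A^2)\subseteq A^{k+1}$. So the choice is possible, and $2\le k\le c-1$.

**Lemma 1.** *We have $A^2A^k=0$. If also*
$$A^kA^2=0, \tag{$*$}$$
*then $D(A^2)\subseteq Z$, $D(A^3)=0$, and $1+D$ is an automorphism.*

*Proof.* By maximality, every derivation with image in $A^{k+1}$ kills $A^2$. Applying this to $R_b$ for $b\in A^k$ gives $A^2A^k=0$.

Assume $(*)$. For $a,b,e\in A$, the product rule gives
$$R_eD(ab)-(R_eDa)\,b-a\,(R_eDb)=(Da)(be)+(ae)(Db)\in A^kA^2+A^2A^k=0.$$
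So $R_eD$ is also a derivation with image in $A^{k+1}$, and it kills $A^2$. That is, $D(A^2)A=0$. Hence
$$D(A^3)\subseteq D(A^2)A+A^2D(A)=0,\qquad A\,D(A^2)\subseteq D(A^3)+D(A)A^2=0,$$
and $D(A^2)$ is central.

Finally, $1+D$ preserves products because $(Da)(Db)\in A^2A^k=0$. It is invertible because $D^3(A)\subseteq D(A^3)=0$. ∎

The next lemma holds in any algebra $A$.

**Lemma 2.** *Let $E\colon A^2\to A^2\cap Z$ be a nonzero linear map such that $E$ extends to a derivation of $A$ and $1+E$ extends to an automorphism. Let $\pi$ be a linear projection of $A$ onto $A^2$, and put $\Delta=E\pi$. Then $\Delta$ is a proper local derivation and $1+\Delta$ is a proper local automorphism.*

*Proof.* At points of $A^2$, use the given extensions. For $a\notin A^2$, choose a linear form $f$ with $f(a)=1$ and $f(A^2)=0$, and put $S(b)=f(b)\Delta a$. The map $S$ kills $A^2$ and has image in $A^2\cap Z$. So $S$ is a derivation, and $1+S$ is an automorphism with inverse $1-S$. At $a$ they agree with $\Delta$ and $1+\Delta$.

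For properness, choose $a,b$ with $\Delta(ab)\ne0$. Since $\Delta$ has central image,
$$(\Delta a)b+a(\Delta b)=0\ne\Delta(ab),\qquad (a+\Delta a)(b+\Delta b)=ab\ne ab+\Delta(ab).\qquad∎$$

**Proof of part 1, and of part 2 for $c\le4$.** If $c=2$, apply Lemma 2 with $E=1$. Extend $E$ and $1+E$ by the scalars $\frac12$ and $\sqrt2$, respectively, on a complement of $A^2$.

If $c\ge3$ and $(*)$ holds, Lemma 1 allows us to take $E=D|_{A^2}$. Then $\Delta^2(A)\subseteq D(A^3)=0$.

For a Lie algebra, $(*)$ follows from $A^2A^k=0$ by skew-symmetry. For a Leibniz algebra of class at most four, either $k=2$ and $(*)$ is the equation $A^2A^k=0$ itself, or $k\ge3$ and $A^kA^2\subseteq A^5=0$. ∎

**Remark.** For $c\ge3$ this section uses neither finite dimension nor any property of the ground field.

## 3. Dimension at most seven

To finish part 2 we must check $(*)$ when $c\ge5$ and $\dim A\le7$. We will show that $k=c-1$, using the following lemma.

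**Lemma 3.** *Suppose that $c\ge5$, $\dim A\le7$ and $A^2A^{c-2}=0$. Then $A^iA^{c-i}=0$ for $2\le i\le c-2$.*

**Proof of part 2, given Lemma 3.** Suppose $k\le c-2$. Lemma 1 gives $A^2A^{c-2}=0$, so Lemma 3 applies. Let $W$ be a composite of $c-2$ right multiplications, and expand $W(ab)$ by the product rule. Every term other than $(Wa)b$ and $a(Wb)$ lies in one of the spaces $A^iA^{c-i}=0$. So $W$ is a derivation with image in $A^{c-1}$.

The spaces $W(A^2)$ span $A^c\ne0$, so some $W$ contradicts the maximality of $k$. Thus $k=c-1$, and $A^kA^2\subseteq A^{c+1}=0$. ∎

*Proof of Lemma 3.* Pass to the graded Leibniz algebra $G=\bigoplus G_i$, where $G_i=A^i/A^{i+1}$. This does not change products of total degree $c$. Put $V=G_1$ and $d_i=\dim G_i$. Then $G_{i+1}=G_iV$, and $d_i\ge1$ for $1\le i\le c$. The hypothesis is $G_2G_{c-2}=0$.

If $c=5$, we need only show $G_3G_2=0$. For any $c$ it suffices to show $G^2G_2=0$, since (1) then gives $G^2G_j=0$ for all $j\ge2$ by induction. This settles the case where $G_2$ is spanned by squares of elements of $V$. Assume from now on that it is not. In particular $d_1\ge2$.

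Iterating (1) gives
$$m(yxx)=myxx-2\,mxyx+mxxy, \tag{2}$$
$$m(yxxx)=myxxx-3\,mxyxx+3\,mxxyx-mxxxy. \tag{3}$$

**Case 1: $c=5$ and $d_3=d_4=1$.** The subspace $H=\{y\in V:G_3y=0\}$ is a hyperplane. Since $V$ is not a union of two proper subspaces, there are $x\in V\setminus H$ and $m\in G_2$ with $mx\ne0$. Then $mx$ spans $G_3$ and $w=mxx$ spans $G_4$.

Let $y\in H$ and write $my=\lambda mx$. The hypothesis and (2) give
$$0=m(yxx)=\lambda wx+wy,\qquad 0=m(xyy)=-2\lambda wy.$$
Whether or not $\lambda=0$, we get $wy=0$. Thus $G_3H=G_4H=0$. As $\dim V/H=1$, it follows that $gab=gba$ for $g\in G_3$ and $a,b\in V$. By (1), $G_3G_2=0$.

**The remaining possibilities.** Outside Case 1 we have $d_3+\dots+d_c\ge4$. Hence $d_1=2$, $d_2=1$, and $(d_3,\dots,d_c)$ is $(2,1,1)$, $(1,2,1)$ or $(1,1,1,1)$. Since squares do not span the line $G_2$, the product on $V$ is alternating.

Let $p$ span $G_2$. For $0\ne a\in V$ we can write $p=ab$ with $b\in V$, and (1) gives $ap=-pa$. Applying (1) again,
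$$a(pb)=-pab-(ab)p\qquad(a,b\in V). \tag{4}$$

**Case 2: $d_3=2$.** Here $c=5$ and $d_4=1$. For $b\in V$ we have $0=p(pb)=(pp)b-(pb)p$. So it suffices to prove $pp=0$.

If $pp\ne0$, this square spans $G_4$, so $VG_4=0$. For $a,e\in V$ and $g\in G_3$ we then have
$$(ag)e=(ae)g+a(ge)=0.$$
Since $G_4$ is a line and $G_4V\ne0$, this forces $ag=0$. Now (4) reads $pab=-(ab)p$. Writing $p=xy=-yx$, we obtain $pp=pxy-pyx=-2pp$, a contradiction.

**Case 3: $d_3=1$.** Choose a basis $x,y$ of $V$ with $py=0$ and $xy=p$. Then $pp=pxy$ by (1), and (4) gives $0=x(py)=-2pxy$. Thus $pxy=0$, and $w=pxx$ spans $G_4$. This excludes $(1,2,1)$, so $c=6$ and $d_5=1$.

Using $xyy=0$ and $G_2G_4=0$ in (2) and (3), we get
$$0=(px)(xyy)=wyy,\qquad 0=p(yxxx)=3wyx-wxy.$$
If $wy\ne0$, it spans $G_5$. The first equation then gives $G_5y=0$, and the second gives $G_5x=0$. This contradicts $G_6\ne0$.

So $wy=0$, and the second equation gives $wxy=0$. Hence $R_y$ kills $p,px,w,wx$, and therefore all of $G^2$. By (1), $G^2G_2=G^2(xy)=0$. ∎

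## 4. The eight-dimensional algebra

Let $A$ have basis $x,y,p,s,u,v,w,z$. Define right multiplications $X=R_x$, $Y=R_y$, $P=R_p$ by
$$
\begin{array}{lllll}
X:& y\mapsto p,& s\mapsto u,& v\mapsto 2w,& w\mapsto z,\\
Y:& x\mapsto -p,& y\mapsto s,& s\mapsto v,& u\mapsto w,\\
P:& y\mapsto u,& s\mapsto w,& u\mapsto z.
\end{array}
$$
All other products of basis vectors are zero. This is the algebra $A_8$ of [1], in the basis
$$e_1,\quad e_2-\tfrac13e_1,\quad e_3,\quad e_4,\quad e_5,\quad e_6-\tfrac13e_5,\quad e_7,\quad 3e_8.$$

From the table, $XY-YX=P$. Also $XP=PX$ is the map $s\mapsto z$, and $YP=PY$ is the map $y\mapsto w$. Hence $R_{be}=R_eR_b-R_bR_e$ for all basis vectors $b,e$, both sides being zero unless $\{b,e\}=\{x,y\}$. This is (1).

The algebra is generated by $x,y$, and it is bigraded:

| | $x$ | $y$ | $p$ | $s$ | $u$ | $v$ | $w$ | $z$ |
|---|---|---|---|---|---|---|---|---|
| bidegree | (1,0) | (0,1) | (1,1) | (0,2) | (1,2) | (0,3) | (1,3) | (2,3) |

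The space $A^j$ is spanned by the basis vectors of total degree at least $j$, so the class is five. Since $yy\ne0$, the algebra is not Lie. We write $a_x,a_y,\dots,a_z$ for the coordinates of $a\in A$.

### Automorphisms

For $\alpha,\beta\ne0$, let $\tau_{\alpha,\beta}$ be the automorphism acting by $\alpha^i\beta^j$ in bidegree $(i,j)$. Let $U$ be the group of automorphisms generated by $e^{tX},e^{tY},e^{tP}$ for $t\in\mathbb C$ and by the *shears* $a\mapsto a+f(a)z$, where $f$ is a linear form killing $A^2$. The group $U$ fixes $p$ and acts trivially on $A/A^2$.

**Lemma 4.** *Every automorphism of $A$ has the form $\psi\tau_{\alpha,\beta}$ with $\psi\in U$.*

*Proof.* An automorphism $\varphi$ preserves the subspaces
$$\{a:aa\in A^3\}=\mathbb Cx+A^2,\qquad \{a:A^4a=0\}=\mathbb Cy+A^2.$$
After composing on the right with some $\tau_{\alpha,\beta}$, we may assume that $\varphi$ is the identity modulo $A^2$.

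Compose on the left with suitable exponentials of $Y$, $X$ and $P$, in turn, to remove the $s$-, $p$- and $u$-coordinates of $\varphi y$. Then use a shear to remove the $z$-coordinates of $\varphi x$ and $\varphi y$. Now
$$x':=\varphi x=x+\gamma p+n,\qquad y':=\varphi y=y+\lambda v+\mu w,$$
with $n\in\langle s,u,v,w\rangle$. The relations $xy+yx=0$, $yxx=0$ and $xx=0$ give successively
$$
\begin{aligned}
0&=x'y'+y'x'=\gamma u+n_sv+(n_u+2\lambda)w+\mu z,\\
0&=y'x'x'=2\lambda z,\\
0&=x'x'=2n_vw+n_wz.
\end{aligned}
$$
Hence $x'=x$ and $y'=y$, so the modified $\varphi$ is the identity. ∎

### Invariants

The affine spaces $\Pi=\{a:a_y=1\}$ and $M=p+s+A^3$ are $U$-stable. Define
$$q=2a_v-a_s^2,\qquad F=a_w-a_sa_u-(a_p+a_xa_s)\,q\qquad\text{on }\Pi,$$
$$K=a_z-a_ua_w+a_u^2a_v\qquad\text{on }M.$$
Up to constant factors, these are restrictions of the semi-invariants found in [1]. We check that they are $U$-invariant by differentiating along the vector fields
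$$Xa=a_yp+a_su+2a_vw+a_wz,\qquad Ya=-a_xp+a_ys+a_sv+a_uw.$$

| | derivative along $X$ | derivative along $Y$ |
|---|---|---|
| $q$ | $0$ | $2a_s-2a_s$ |
| $F$ | $2a_v-a_s^2-q$ | $a_u-a_u-(-a_x+a_x)q$ |
| $K$ | $a_w-a_w-2a_ua_v+2a_ua_v$ | $-a_u^2+a_u^2$ |

All six entries vanish, and hence so do the derivatives along the commutator $P$. Shears change only $a_z$ and fix $M$ pointwise. This proves invariance.

### Local automorphisms

Let $T$ be a local automorphism. We may compose it on the left with automorphisms, so we first arrange $Ty=y$. By Lemma 4, a further $\tau_{\alpha,1}$ arranges $Tx\equiv x\pmod{A^2}$. Since $T$ preserves $A^2$, it is now the identity modulo $A^2$.

Let $\delta_p,\dots,\delta_z$ be the coordinates of $Ta-a$. Because $Ty=y$, these are linear forms in the seven coordinates other than $a_y$.

Suppose $a\in\Pi$ and $a_x\ne0$. An automorphism $\psi\tau_{\alpha,\beta}$ taking $a$ to $Ta$ must have $\alpha=\beta=1$. Hence $q(Ta)=q(a)$ and $F(Ta)=F(a)$. By continuity these are polynomial identities on $\Pi$. In view of the first, the second reads
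$$\delta_w=a_s\delta_u+a_u\delta_s+\delta_s\delta_u+(\delta_p+a_x\delta_s)(2a_v-a_s^2).$$
The homogeneous parts of degrees $4,3,2,1$ give, in that order,
$$\delta_s=0,\qquad\delta_p=0,\qquad\delta_u=0,\qquad\delta_w=0.$$
Then $q(Ta)=q(a)$ gives $\delta_v=0$. Thus $Ta=a+f(a)z$, where $f=\delta_z$.

Every automorphism preserves $\mathbb Cp$, so $f(p)=0$. If $a\in M$, then $Ta\in M$, and an automorphism $\psi\tau_{\alpha,\beta}$ taking $a$ to $Ta$ has $\alpha\beta=\beta^2=1$. So $\alpha=\beta=\pm1$. Since $\tau_{-1,-1}$ changes the sign of $K$,
$$K(a)+f(a)=K(Ta)=\pm K(a).$$
Therefore $f\cdot(f+2K)=0$ on $M$. The second factor is a polynomial of degree three, so $f$ vanishes on $M$. As $p$ and $M$ span $A^2$, the map $T$ is a shear. Hence every local automorphism of $A$ is an automorphism.

### Local derivations

The last step applies the standard principle that a flow tangent to the orbits of a Lie group preserves those orbits. The relation between local derivations and the Lie algebra of the group of local automorphisms was raised in [4, Problems 5.1].

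**Lemma 5.** *If $\Delta$ is a local derivation of a finite-dimensional complex algebra $B$, then $e^{t\Delta}$ is a local automorphism for every $t\in\mathbb R$. Consequently, if $B$ has no proper local automorphism, it has no proper local derivation.*

*Proof.* The group $\operatorname{Aut}(B)$ is a Lie group with Lie algebra $\operatorname{Der}(B)$. Each of its orbits is an immersed submanifold of $B$, with tangent space $\operatorname{Der}(B)\,b$ at $b$. Locality of $\Delta$ says that the vector field $b\mapsto\Delta b$ is tangent to every orbit. It therefore restricts to a smooth vector field on each orbit (see [6] for these standard facts).

By local existence and uniqueness of integral curves, the orbit containing $e^{t\Delta}b$ is locally constant in $t$. Since $\mathbb R$ is connected, it is constant. This proves the first assertion.

If every $e^{t\Delta}$ is an automorphism, differentiating $e^{t\Delta}(ab)=(e^{t\Delta}a)(e^{t\Delta}b)$ at $t=0$ shows that $\Delta$ is a derivation. ∎

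Applying Lemma 5 to $A$ completes the proof of part 3, and of the theorem.
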